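\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\fam}[1]{\mathsf{#1}}
\newcommand{\TT}{\fam{TT}}
\newcommand{\dTT}{\fam{dTT}}
\newcommand{\dMT}{\fam{dMT}}
\newcommand{\REGT}{\fam{REGT}}
\newcommand{\YIELD}{\fam{YIELD}}
\newcommand{\IO}{\fam{IO}}
\newcommand{\LOGCFL}{\fam{LOGCFL}}
\newcommand{\PTIME}{\fam{PTIME}}
\newcommand{\NP}{\fam{NP}}
\newcommand{\SUBEXP}{\fam{SUBEXP}}
\newcommand{\ttt}{\textsc{tt}}
\newcommand{\dttt}{d\textsc{tt}}
\newcommand{\dmt}{d\textsc{mt}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\fit}{\operatorname{fit}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lst}{\operatorname{list}}
\newcommand{\zero}{\mathbf{0}}
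\newcommand{\one}{\mathbf{1}}
\newcommand{\smallpar}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Membership for Compositions of\\ Tree-Walking Tree Transducers:\\
The Limit of Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The membership problem for a nondeterministic tree-walking tree translation followed by
$k$ deterministic ones is known to be in $\LOGCFL$ for $k=1$, and in $\NP$ for every $k$.
Engelfriet, Inaba, and Maneth asked whether, for $k\geq 2$, it is solvable in polynomial time
or can be $\NP$-complete. It is proved that polynomial time ends between $k=2$ and $k=3$,
unless all of $\NP$ is solvable in subexponential time.
For $k=2$ the problem is in $\LOGCFL$.
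For every $k\geq 3$ and $\varepsilon>0$ there is a fixed translation to which
satisfiability of formulas of size $N$ reduces in time $N^{O((\log^{(k-3)}N)^\varepsilon)}$,
where $\log^{(j)}$ is the $j$-fold iterated logarithm.
Thus, for $k=4$ the problem can be $\NP$-complete under quasi-polynomial reductions,
and each further transducer brings the reduction one logarithm closer to polynomial time.
The same bounds hold for the output tree languages of $k$ deterministic transducers.
In particular, the output tree languages of a deterministic macro tree transducer are in $\LOGCFL$,
whereas the IO-hierarchy contains languages that are $\NP$-complete under quasi-polynomial reductions.
If the output tree is given as a dag, the membership problem is solvable in polynomial time
for $k=2$ and can be $\NP$-hard for $k=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A tree transformation, such as a compiler or an XML query, is often programmed in several phases.
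A natural model of one phase is the tree-walking tree transducer (\ttt),
which moves along the edges of its input tree and splits into independent copies whenever it
produces an output node. Its deterministic version (\dttt) is essentially a tree-valued attribute grammar.
Compositions of \dttt's have the same power as compositions of deterministic macro tree transducers (\dmt's).
Their output languages include the \textsc{io}-hierarchy, which consists of the languages
generated by higher-order grammars with inside-out derivations~\cite{ES,Damm}.

Running such a composition forwards is easy: Engelfriet, Inaba, and Maneth~\cite{EIM} showed that it takes
time linear in the sizes of the input and the output.
This paper is about running it backwards.
Given a tree $s$, is there an input that is translated into $s$?
More generally, is there such an input among the trees that a nondeterministic \ttt\ produces from a given tree $t$?
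For $k$ deterministic phases, this is the membership problem for the class $\TT\circ\dTT^k$.
It is proved in~\cite{EIM} that this problem is in $\NP$ and in deterministic linear space for every $k$,
and that it is in $\LOGCFL$, hence in $\PTIME$, for $k=1$.
That paper ends with the question whether, for $k\geq 2$, the problem is in $\PTIME$ or can be $\NP$-complete.

The known $\NP$-hardness proofs for tree transducers~\cite{Rou,vL,IM,EIM} do not apply.
They first copy a tree and then let every copy make its own nondeterministic choices.
Here all choices are made before the deterministic phases start, and those phases can test
regular properties only. The only other way to check that two choices are consistent
is to compare the output with $s$. But $s$ has to be written down without knowing the choices,
and so the output must not reveal them.

\smallpar{Upper bound}
We prove that $\TT\circ\dTT^2\subseteq\LOGCFL$ (Theorem~\ref{thm:upper}).
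A~\dmt\ computes contexts, i.e., trees with variables.
Since a variable may occur many times, exponentially many contexts can match a part of $s$.
We show that they fall into polynomially many classes, each determined by a bounded number of examples.
Consequently, the inverse image of $s$ under a \dmt\ is recognized by a \emph{deterministic}
tree automaton of polynomial size. Determinism allows us to take one more inverse image,
under a \dttt, and still obtain a (nondeterministic) automaton of polynomial size.

\smallpar{Lower bound}
We prove that for every $k\geq 3$ and $\varepsilon>0$ there is a translation in $\TT\circ\dTT^k$
to which satisfiability of formulas of size $N$ reduces in time
\[
N^{O\left((\log^{(k-3)}N)^{\varepsilon}\right)}
\]
(Theorem~\ref{thm:lower}). Hence, unless $\NP\subseteq\SUBEXP$,
\[
\TT\circ\dTT^k\subseteq\PTIME \quad\text{if and only if}\quad k\leq 2 .
\]
For $k=4$ we obtain a problem that is $\NP$-complete under quasi-polynomial reductions.
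For $k=5$, under the same assumption, we obtain one that cannot even be solved in time
$2^{O(n^{1/\log\log n})}$. These bounds carry over to output languages and to the \textsc{io}-hierarchy.

The main technical tool is a ``selector'': a family of addresses, together with two expressions
for each address, which have different values at that address and equal values at all others.
A selector lets a clause inspect the truth value of one variable without disclosing the others.
We show that a selector can be turned into one with exponentially many more addresses,
at the price of one more transducer.

Our reductions are not polynomial. So they rule out the first alternative in the question of~\cite{EIM}
for $k\geq 3$, under the stated assumption, but they do not establish $\NP$-completeness in the usual sense.
They do become polynomial, already for $k=3$, when equal subtrees of $s$ may be shared
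(Theorem~\ref{thm:dag}).

\smallpar{Structure of the paper}
Section~\ref{sec:prel} recalls the transducers and the known results that we need.
The upper bound is proved in Sections~\ref{sec:tables} and~\ref{sec:two}.
Section~\ref{sec:subst} defines the hard translations, Section~\ref{sec:sel} constructs selectors,
and Section~\ref{sec:three} gives the reduction.
These three sections can be read independently of the previous two.
Section~\ref{sec:out} treats output languages, macro tree transducers, and the \textsc{io}-hierarchy.

\smallpar{Remarks on the literature}
The bound $\LOGCFL$ was proved for the first level of the \textsc{io}-hierarchy in~\cite{Asv},
for the output languages of attribute grammars in~\cite{Eng}, and for
almost linear context-free $\lambda$-term grammars in~\cite{Kan}.
Membership for one \textsc{io} macro tree transducer was shown to be in $\PTIME$ in~\cite{IM}
and in $\LOGCFL$ in~\cite{EIM}.
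Lemma~\ref{lem:inverse} and the proof of Theorem~\ref{thm:upper} adapt the method of~\cite{Eng}
and~\cite[Section~12]{EIM}; the new ingredient is Theorem~\ref{thm:automaton}.
Its proof uses two classical tools from unification theory, viz.
anti-unification~\cite{Plo,Rey} and a dimension argument for term equations, cf.~\cite{LMM}.

Products of differences, such as $\prod_j(x-j)$, are used as equality tests in the undecidability proofs
of~\cite{BPS} for register automata and of~\cite{XS} for recursion schemes.
Lemma~\ref{lem:and} is an analogue of such a product for trees.
Using the objects of one level as addresses for the digits of the next level is an idea
familiar from non-elementary lower bounds~\cite{Sto}.

\section{Preliminaries}\label{sec:prel}

We follow the notation of~\cite{EIM}. In particular, $[m,n]=\{m,\dots,n\}$, and relations are composed
from left to right: in $\tau_1\circ\tau_2$, the relation $\tau_1$ is applied first.

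\smallpar{Trees and contexts}
The set of trees over a ranked alphabet $\Delta$ is $T_\Delta$.
A tree $t$ is identified with its prefix notation, and $|t|$ is its number of nodes.
A \emph{context} with $m$ variables is a tree over $\Delta\cup\{y_1,\dots,y_m\}$, where each $y_i$ has rank~$0$
and may occur any number of times.
For a tuple $a=(a_1,\dots,a_m)$ of trees, $c[a]$ is the result of replacing every $y_i$ in the context $c$ by $a_i$.
The class of regular tree languages is $\REGT$.
By a \emph{deterministic automaton} we mean a total deterministic bottom-up tree automaton.
A \emph{nondeterministic automaton} is written top-down, with initial states and with transitions
$\alpha\to\delta(\alpha_1,\dots,\alpha_n)$.

\smallpar{Transducers}
A configuration of a \ttt\ on an input tree is a pair $\tup{q,u}$ of a state and a node.
The rules have the form
\[
\tup{q,\sigma,j,T}\to\tup{q',\iota}
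\qquad\text{or}\qquad
\tup{q,\sigma,j,T}\to\delta(\tup{q_1,\iota_1},\dots,\tup{q_n,\iota_n}),
\]
called move rules and output rules, where each instruction $\iota$ is $\mathrm{stay}$, $\mathrm{up}$, or $\mathrm{down}_i$.
Such a rule applies to $\tup{q,u}$ if $u$ has label $\sigma$ and child number $j$ (which is $0$ for the root),
and the input tree with $u$ marked belongs to the regular tree language $T$.
It replaces $\tup{q,u}$ by its right-hand side, with the instructions carried out at $u$.
The outputs are the trees without configurations that can be derived from an initial state at the root.
A \dttt\ has one initial state and at most one applicable rule for each configuration.
The corresponding classes of translations are $\TT$ and $\dTT$.

A \ttt\ is \emph{local} if it has no tests $T$, and \emph{top-down} if it never moves up.
It is \emph{pruning} if it only moves down and, in each rule, to strictly increasing child numbers.
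It is \emph{relabeling} if it just changes the label of every node; such a \ttt\ is pruning.
A \dttt\ is \emph{single-use} if no configuration is reached twice in a successful computation.
We use the subscripts $\downarrow$, pru, and su for top-down, pruning, and single-use.

A \emph{total} \dmt\ $M$ has finitely many states $q$, each with a number $m_q$ of parameters,
and an initial state $q_0$ with $m_{q_0}=0$. For every state $q$ and input symbol $\omega$ of rank $n$
it has a right-hand side $\zeta_{q,\omega}$. This is a tree built from output symbols,
the variables $y_1,\dots,y_{m_q}$, and calls $\tup{q',i}$ of rank $m_{q'}$, with $i\in[1,n]$.
The context $M_q(\omega(t_1,\dots,t_n))$ is obtained from $\zeta_{q,\omega}$ by replacing, bottom-up,
every subtree $\tup{q',i}(c_1,\dots,c_{m_{q'}})$ by $M_{q'}(t_i)[c_1,\dots,c_{m_{q'}}]$.
The translation of $M$ is $\tau_M(t)=M_{q_0}(t)$.
The class of translations of all, possibly partial, \dmt's is $\dMT$; see~\cite{EV}.

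We use the following known results.

\begin{proposition}\label{pro:known}
Let $k\geq 1$.
\begin{enumerate}
\item[$(1)$] Every translation in $\dTT$ is realized by a relabeling \dttt\ followed by a local \dttt\
\textup{\cite[Lemma~10]{EIM}}.
\item[$(2)$] The domain of a translation in $\TT^k$ is regular, and $\TT$ is closed under restricting
the range to a regular tree language \textup{\cite[Corollaries~14 and~21]{EIM}}.
\item[$(3)$] $\dTT_\downarrow\circ\dTT_\downarrow\subseteq\dTT_\downarrow$,
$\TT\circ\TT_{\mathrm{pru}}\subseteq\TT$, and $\dTT_{\mathrm{su}}\circ\dTT\subseteq\dTT$
\textup{\cite[Theorems~18, 20, and~23]{EIM}}.
\item[$(4)$] $\dTT^k\subseteq\dMT^k=\dTT_\downarrow\circ\dTT^k$ \textup{\cite[Corollary~25]{EIM}}.
Every translation in $\dMT$ is a restriction of the translation of a total \dmt\
\textup{\cite[Theorem~6.18]{EV}}.
\item[$(5)$] For every $\tau\in\dTT^k$ there are $\pi\in\dTT_{\mathrm{pru}}$, $\tau'\in\dTT^k$,
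and a constant $c$ such that $\tau=\pi\circ\tau'$ and $|\pi(t)|\leq c\cdot|\tau(t)|$ for all $t\in\dom(\tau)$
\textup{\cite[Corollary~38]{EIM}}.
\end{enumerate}
\end{proposition}

\smallpar{Complexity}
The membership problem of a translation $\tau$ is the language
$L_\tau=\{\#(\bar t,s)\mid (t,s)\in\tau\}$, where $\#$ is a new symbol of rank~$2$ and
$\bar t$ is a copy of $t$ over a new alphabet. The translation is fixed.
For a class $\mathcal T$ of translations and a complexity class $\mathcal C$, the inclusion
$\mathcal T\subseteq\mathcal C$ means that $L_\tau\in\mathcal C$ for all $\tau\in\mathcal T$.
We have $\TT^k\subseteq\NP$ by~\cite[Section~12]{EIM}.

A language is in $\LOGCFL$ if it is log-space reducible to a context-free language.
Equivalently~\cite{Ruz}, it is accepted by an alternating log-space Turing machine that has
an accepting computation tree of polynomial size for every string in the language.
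Without the bound on the computation tree one obtains $\PTIME$~\cite{CKS}.
We write $\SUBEXP=\bigcap_{\varepsilon>0}\fam{DTIME}(2^{n^\varepsilon})$.
Quasi-polynomial time is time $2^{(\log n)^{O(1)}}$.
All reductions are deterministic and many-one.
Finally, $\log x=\max\{1,\log_2x\}$, $\log^{(0)}x=x$, and $\log^{(j+1)}x=\log(\log^{(j)}x)$.

\section{Tables of Contexts}\label{sec:tables}

In this section we prove that the inverse image of one tree under a total \dmt\
is recognized by a small deterministic automaton.

We fix an output alphabet $\Delta$, a new symbol $\bot$ of rank~$0$, and a number $m$.
Contexts are over $\Delta$ and have $m$ variables.
Let $X$ be a nonempty set of $m$-tuples of trees over $\Delta\cup\{\bot\}$.
We write $c\sim_Xc'$ if $c[a]=c'[a]$ for all $a\in X$; this is a congruence.
An index $i\in[1,m]$ is \emph{redundant} for $X$ if $y_i\sim_Xc$ for some context
$c\notin\{y_i,\dots,y_m\}$. Let $\red(X)$ be the set of redundant indices.
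If $X\subseteq X'$, then ${\sim_{X'}}\subseteq{\sim_X}$ and hence $\red(X')\subseteq\red(X)$.

\begin{lemma}\label{lem:dim}
Let $X$ be nonempty.
\begin{enumerate}
\item[$(1)$] If $X\subseteq X'$, then ${\sim_X}={\sim_{X'}}$ if and only if $\red(X)=\red(X')$.
\item[$(2)$] There is a nonempty $X_0\subseteq X$ with at most $m+1$ elements such that ${\sim_{X_0}}={\sim_X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One direction is trivial. Assume that $\red(X)=\red(X')$, and call a context
\emph{reduced} if it contains no variable with a redundant index.

First, every context is $\sim_{X'}$-equivalent to a reduced one.
To see this, fix $a\in X'$ and order the indices $i$ lexicographically by $(|a_i|,i)$.
Let $y_i\sim_{X'}c$ with $c\notin\{y_i,\dots,y_m\}$, and let $y_j$ occur in $c$.
Either $c=y_j$, in which case $a_j=a_i$ and $j<i$, or $a_j$ is a proper subtree of $a_i$.
In both cases $j$ precedes $i$. By induction on this order the claim holds for all variables,
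and hence for all contexts.

Second, reduced contexts $c\sim_Xc'$ are equal. This is proved by induction on $|c|+|c'|$.
Suppose that one of them is a variable, say $c=y_i$. Since $i$ is not redundant, $c'=y_j$ with $j\geq i$,
and since $j$ is not redundant, $j=i$.
If neither is a variable, then they have the same root label because $X\neq\varnothing$,
and the induction hypothesis applies to their direct subtrees.

Now let $c\sim_Xc'$, and take reduced contexts $d\sim_{X'}c$ and $d'\sim_{X'}c'$.
Then $d\sim_Xd'$, so $d=d'$, and so $c\sim_{X'}c'$.

(2) Start with a singleton $X_0\subseteq X$. As long as some $a\in X$ satisfies
${\sim_{X_0\cup\{a\}}}\neq{\sim_{X_0}}$, add it to $X_0$.
By~(1), each addition removes an index from $\red(X_0)$, and so there are at most $m$ additions.
At the end ${\sim_{X_0}}\subseteq{\sim_{\{a\}}}$ for every $a\in X$, which means that ${\sim_{X_0}}={\sim_X}$.
\end{proof}

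Now let $s\in T_\Delta$, let $\sub(s)$ be its set of subtrees, and let $U=\sub(s)\cup\{\bot\}$.
For a tree $t$ over $\Delta\cup\{\bot\}$ we define $\cut(t)=t$ if $t\in\sub(s)$, and $\cut(t)=\bot$ otherwise.
For every context $c$,
\begin{equation}\label{eq:cut}
\cut(c[t_1,\dots,t_m])=\cut(c[\cut(t_1),\dots,\cut(t_m)]).
\end{equation}
In fact, if $t_i\notin\sub(s)$ for some $y_i$ that occurs in $c$, then both sides are $\bot$,
and otherwise $\cut$ is applied to the same tree on both sides.

The \emph{table} of $c$ is the function $U^m\to U$ that maps $a$ to $\cut(c[a])$.
A \emph{sample} is a sequence of at most $m+1$ pairs in $U^m\times\sub(s)$.
We represent subtrees of $s$ by nodes of $s$, so that a sample takes $O(\log|s|)$ bits.

\begin{lemma}\label{lem:table}
One can associate a function $F_B\colon U^m\to U$ with every sample $B$, in such a way that
$F_B(a)$ is computable from $s$, $B$, and $a$ in logarithmic space, and
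the table of every context equals $F_B$ for some $B$.
\end{lemma}

\begin{proof}
Let $X=(a^1,\dots,a^g)$ be a sequence in $U^m$ with $g\in[1,m+2]$, which we also view as a set.
For $b^1,\dots,b^g\in\sub(s)$ the procedure $\fit_X(b^1,\dots,b^g)$ works as follows.
If there is an $i$ such that $b^\gamma=a^\gamma_i$ for all $\gamma\in[1,g]$, it returns $y_i$ for the least such $i$.
Otherwise, if all $b^\gamma$ have the same root label $\delta$, it returns $\delta(c_1,\dots,c_n)$,
where $c_i$ is the result of $\fit_X$ on the $i$-th direct subtrees of $b^1,\dots,b^g$.
It fails if the root labels differ or a recursive call fails.

If the procedure returns $c$, then $c[a^\gamma]=b^\gamma$ for all $\gamma$.
Conversely, if such a context $c$ exists, then the procedure succeeds, by induction on $c$:
when the first case does not apply, $c$ is not a variable, so the $b^\gamma$ have the root label of $c$,
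and the direct subtrees of $c$ show that the recursive calls succeed.

The procedure can print its result in logarithmic space. It needs no stack, because it moves $g$ pointers
through $s$ in a synchronous depth-first traversal, and returns from a call by moving all of them to their parents.
Moving to a child or parent and comparing two subtrees can be done with counters.
Consequently $\red(X)$ is computable in logarithmic space too.
Indeed, $i$ is redundant if and only if either there is a $j<i$ with $a^\gamma_j=a^\gamma_i$ for all $\gamma$,
or $a^1_i,\dots,a^g_i$ have the same root label in $\Delta$ and $\fit_X$ succeeds on
each tuple of corresponding direct subtrees.

Let $B=((a^1,b^1),\dots,(a^g,b^g))$ be a sample and let $X_0=(a^1,\dots,a^g)$.
If $B$ is nonempty, $\fit_{X_0}(b^1,\dots,b^g)$ returns a context $c_B$, and
${\sim_{X_0}}={\sim_{X_0\cup\{a\}}}$, then we define $F_B(a)=\cut(c_B[a])$.
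In all other cases $F_B(a)=\bot$.
By Lemma~\ref{lem:dim}(1), the third condition can be tested by comparing redundant indices.
So $F_B(a)$ is computable in logarithmic space.

Finally, let $c$ be a context and let $X=\{a\in U^m\mid c[a]\in\sub(s)\}$.
If $X=\varnothing$, the empty sample gives the table of $c$.
Otherwise take $X_0\subseteq X$ as in Lemma~\ref{lem:dim}(2), and let $B$ consist of the pairs $(a,c[a])$ with $a\in X_0$.
Then $c_B$ exists and $c_B\sim_{X_0}c$. Consider $a\in U^m$.
If ${\sim_{X_0}}={\sim_{X_0\cup\{a\}}}$, then $c_B[a]=c[a]$ and so $F_B(a)=\cut(c[a])$.
If not, then $a\notin X$ by the choice of $X_0$, and so $F_B(a)=\bot=\cut(c[a])$.
\end{proof}

\begin{theorem}\label{thm:automaton}
Let $M$ be a total \dmt. Given a tree $s$, one can construct in logarithmic space
a deterministic automaton that recognizes $\tau_M^{-1}(s)$.
\end{theorem}

\begin{proof}
A state $\beta$ of the automaton assigns to each state $q$ of $M$ a sample $\beta(q)$ for $m_q$ variables.
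We say that $\beta$ \emph{describes} an input tree $t$ if $F_{\beta(q)}$ is the table of $M_q(t)$ for every $q$.
By Lemma~\ref{lem:table}, every tree is described by some state.

Let $\omega$ be an input symbol of rank $n$ and let $\beta_1,\dots,\beta_n$ be states.
For $a\in U^{m_q}$, let $G_q(a)\in U$ be the value of $\zeta_{q,\omega}$ when
$y_i$ is interpreted as $a_i$, an output symbol $\delta$ as the operation
$(b_1,b_2,\dots)\mapsto\cut(\delta(b_1,b_2,\dots))$, and a call $\tup{q',i}$ as $F_{\beta_i(q')}$.
The transition for $(\omega,\beta_1,\dots,\beta_n)$ leads to the lexicographically first $\beta$
such that $F_{\beta(q)}=G_q$ for every $q$, or to some fixed state if there is none.
Since $M$ is fixed, states and arguments take $O(\log|s|)$ bits, and all transitions can be
found by exhaustive search in logarithmic space.

Suppose that $\beta_i$ describes $t_i$ for every $i$. Then, by~\eqref{eq:cut} and induction on $\zeta_{q,\omega}$,
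the function $G_q$ is the table of $M_q(\omega(t_1,\dots,t_n))$.
So the required $\beta$ exists and describes $\omega(t_1,\dots,t_n)$.
Hence the state reached on any tree describes that tree.
It remains to declare $\beta$ final if the nullary function $F_{\beta(q_0)}$ has value $s$.
\end{proof}

\section{Two Deterministic Transducers}\label{sec:two}

In this section we prove our upper bound. The next lemma handles the first of the two deterministic transducers.
It relies on the determinism of the given automaton: all copies of an output subtree receive the same state,
so one state per configuration suffices.

\begin{lemma}\label{lem:inverse}
Let $M$ be a local \dttt. Given a deterministic automaton $A$, one can construct in logarithmic space
a nondeterministic automaton $A'$ such that, for every $r\in\dom(\tau_M)$,
$A'$ accepts $r$ if and only if $A$ accepts $\tau_M(r)$.
\end{lemma}

\begin{proof}
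Let $Q$ be the set of states of $M$, with initial state $q_0$, and let $P$ be that of $A$.
A partial function $h$ from the configurations of $M$ on $r$ to $P$ is \emph{consistent} if the following holds.
Whenever $h(\tup{q,u})$ is defined, a rule applies to $\tup{q,u}$, the function $h$ is defined on all configurations
that this rule produces, and evaluating the right-hand side in $A$ with their $h$-values gives $h(\tup{q,u})$.

One consistent function maps every configuration that derives an output tree to the state of $A$ on that tree.
Conversely, let $h$ be consistent, let $h(\tup{q,u})$ be defined, and let $\tup{q,u}$ derive an output tree.
Then $h(\tup{q,u})$ is the state of $A$ on that tree, by induction on the length of the derivation.
Thus, for $r\in\dom(\tau_M)$, the automaton $A$ accepts $\tau_M(r)$ if and only if
some consistent function maps the initial configuration to a final state.

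The automaton $A'$ guesses such a function. Its states are the triples $(j,h,h')$,
where $j$ is a child number and $h,h'$ are partial functions from $Q$ to $P$,
which give the values at the current node and at its parent. It has the transition
\[
(j,h,h')\to\sigma\bigl((1,h_1,h),\dots,(n,h_n,h)\bigr)
\]
if the consistency condition holds at a node with label $\sigma$ and child number $j$,
where $h$, $h'$, and $h_i$ are used for the instructions $\mathrm{stay}$, $\mathrm{up}$, and $\mathrm{down}_i$.
The initial states are the $(0,h,h')$ such that $h(q_0)$ is final.
Since $M$ is fixed, a transition involves a bounded number of states of $A$,
and so the transitions can be listed in logarithmic space.
\end{proof}

\begin{theorem}\label{thm:upper}
$\TT\circ\dTT^2\subseteq\LOGCFL$.
\end{theorem}

\begin{proof}
Let $\tau=\tau_0\circ\tau_1\circ\tau_2$ with $\tau_0\in\TT$ and $\tau_1,\tau_2\in\dTT$.
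We first normalize this composition, using Proposition~\ref{pro:known}.
By~(5) and~(3) we may assume that there is a constant $c$ such that every $(t,s)\in\tau$ has
a witness $r\in\tau_0(t)$ with $\tau_2(\tau_1(r))=s$ and $|r|\leq c\cdot|s|$.
By~(1) and~(3) we may assume that $\tau_1$ is realized by a local \dttt;
the bound on $|r|$ is kept because relabelings preserve size.
By~(2) we may assume that $\ran(\tau_0)\subseteq\dom(\tau_1\circ\tau_2)$.
After that, by~(4), we may extend $\tau_2$ to the translation of a total \dmt, without changing $\tau$.

By Theorem~\ref{thm:automaton} and Lemma~\ref{lem:inverse}, a nondeterministic automaton $A'$
can be computed from $s$ in logarithmic space, such that $(t,s)\in\tau$ if and only if
$A'$ accepts some $r\in\tau_0(t)$. Moreover, $A'$ accepts every witness of $(t,s)$.

Let $M_0$ be a \ttt\ for $\tau_0$. Our alternating machine stores a configuration of $M_0$ on $t$
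and a state $\alpha$ of $A'$, both initial at the start, and it recomputes $A'$ whenever needed.
In each step it guesses an applicable rule of $M_0$.
The regular test of the rule is a fixed context-free language, and is verified in a side branch of polynomial size.
For a move rule the machine changes the configuration and keeps $\alpha$.
For an output rule with symbol $\sigma$ it guesses a transition $\alpha\to\sigma(\alpha_1,\dots,\alpha_n)$
and branches universally, pairing the $i$-th new configuration with $\alpha_i$.
It uses logarithmic space, and it has a finite accepting computation tree if and only if
$A'$ accepts some $r\in\tau_0(t)$.

If $(t,s)\in\tau$, take a witness $r$ with $|r|\leq c\cdot|s|$.
After removing loops, $M_0$ applies $O(|t|)$ move rules before each output rule when generating $r$.
Hence $O(|t|\cdot|s|)$ steps are simulated, each at polynomial cost,
and the computation tree has polynomial size.
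\end{proof}

\section{Iterated Substitution}\label{sec:subst}

We now turn to the lower bound. Each of the deterministic transducers will just perform substitution.

Consider a ranked alphabet with a symbol $S$ of rank $n+1$ and distinct symbols $x_1,\dots,x_n$ of rank~$0$,
called the variables of $S$. The \emph{substitution mapping} $Y$ for $S$ is defined by
\[
Y(S(e,e_1,\dots,e_n))=Y(e)[x_1\leftarrow Y(e_1),\dots,x_n\leftarrow Y(e_n)],
\]
where the variables are replaced simultaneously, and by
$Y(\sigma(e_1,\dots,e_j))=\sigma(Y(e_1),\dots,Y(e_j))$ for every other symbol $\sigma$.
This is a variant of the $\YIELD$ mappings of~\cite{ES}, and the next lemma is well known,
cf.~\cite[Lemma~36]{EM03}.

\begin{lemma}\label{lem:yield}
Every substitution mapping is in $\dTT$.
\end{lemma}

\begin{proof}
In its main state the transducer moves from an $S$-node to its first child,
and it copies every symbol other than $S$ and its variables, continuing at all children.
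At a leaf $x_i$ it moves up until, for the first time, it passes from a first child to a parent with label $S$.
It then resumes its main state at child $i+1$ of that parent. If there is no such parent, it outputs $x_i$.
By induction on a subtree $e$, the computation started at the root of $e$ produces $Y(e)$,
with a copy that searches upwards for $x_i$ in place of each $x_i$.
\end{proof}

From now on we fix $k\geq 3$ and $m\geq 1$; constants in $O$-notation may depend on them.
The alphabet $\Omega$ consists of a symbol $f$ of rank~$2$ and, for every \emph{level} $\ell\in[1,k]$,
a symbol $S_\ell$ of rank $m+2$ with variables $x_{\ell,0},\dots,x_{\ell,m}$.
Let $Y_\ell$ be the substitution mapping for $S_\ell$, and let
\[
\val=Y_k\circ Y_{k-1}\circ\cdots\circ Y_1\in\dTT^k .
\]
Thus $S_k$ is eliminated first. Let $+$ be a new symbol of rank~$2$, and let $\chi$ be the translation of
the pruning \ttt\ that copies the symbols of $\Omega$ and, at each $+$, moves to one of the two children.
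Our hard translation is
\[
\tau_{k,m}=\chi\circ\val\in\TT\circ\dTT^k .
\]

We write $\zero$ and $\one$ for $x_{1,0}$ and $x_{1,1}$, and we identify the bits $0$ and $1$ with these leaves.
A tree over $\{f,\zero,\one\}$ is \emph{plain}.
For a plain tree $c$ we abbreviate $c[\zero\leftarrow d,\one\leftarrow d']$ by $c[d,d']$.
Two trees are \emph{similar} if they are plain and differ at most in the labels of their leaves.
We also use the abbreviations
\begin{align*}
\lst(e_1,\dots,e_n)&=f(e_1,f(e_2,\dots f(e_n,\zero)\cdots)),\\
e\{e_0,e_1\}&=S_1(e,e_0,e_1,\zero,\dots,\zero).
\end{align*}
A list indexed by a finite set is taken in some fixed order of that set.

Let $E_\ell$ be the set of trees over $\Omega$ that contain $S_j$ only for $j<\ell$,
and variables of level at most $\ell$ only.
The mapping $\val$ fixes plain trees, and it satisfies the following equations:
\begin{align}
\val(\lst(e_1,\dots,e_n))&=\lst(\val(e_1),\dots,\val(e_n)),\label{eq:list}\\
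\val(e\{e_0,e_1\})&=\val(e)[\val(e_0),\val(e_1)]
 &&\text{if $\val(e)$ is plain,}\label{eq:one}\\
\val(S_\ell(e,e_0,\dots,e_m))&=\val(e[x_{\ell,0}\leftarrow e_0,\dots,x_{\ell,m}\leftarrow e_m])
 &&\text{if $e,e_0,\dots,e_m\in E_\ell$.}\label{eq:level}
\end{align}
The first two hold because each $Y_j$ commutes with all symbols except $S_j$.
For the third, note that $Y_k,\dots,Y_{\ell+1}$ do not change the two arguments of $\val$,
and that $Y_\ell$ maps both of them to the second one.

Finally, for $\ell\in[1,k-1]$, $e\in E_{\ell+1}$, and $u=(e_1,\dots,e_m)\in E_\ell^m$ we define
the \emph{value of $e$ at $u$} by
\[
\tup{e,u}_\ell=\val(e[x_{\ell+1,1}\leftarrow e_1,\dots,x_{\ell+1,m}\leftarrow e_m]).
\]
The variable $x_{\ell+1,0}$ is kept in reserve for Section~\ref{sec:three}.

\section{Selectors}\label{sec:sel}

A \emph{selector of level $\ell$} for a finite set $I$ consists of an \emph{address} $u_i\in E_\ell^m$
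and two \emph{probes} $p_i^0,p_i^1\in E_{\ell+1}$ for every $i\in I$.
The probes must not contain $x_{\ell+1,0}$, and for all $i,j\in I$ we require that
\[
\tup{p_i^0,u_j}_\ell\text{ and }\tup{p_i^1,u_j}_\ell
\text{ are similar, and they are distinct if and only if }i=j .
\]
The \emph{cost} of the selector is the maximum of $2$, the cardinality of $I$,
and the sizes of all components of addresses, all probes, and all values $\tup{p_i^b,u_j}_\ell$.
A selector for $I$ restricts to one for any subset of $I$.

Our aim is to construct selectors of nearly polynomial cost.
We think of a pair of similar trees as the statement that they are distinct.
Substitution then computes the conjunction of such statements.
For pairs $(g_1,h_1),\dots,(g_D,h_D)$ of trees in $E_{\ell+1}$, with $D\geq 1$,
we define their \emph{conjunction} to be the pair of trees
\[
p^0=g_1\{g_2,h_2\}\cdots\{g_D,h_D\},\qquad p^1=h_1\{g_2,h_2\}\cdots\{g_D,h_D\}
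\]
in $E_{\ell+1}$, where the braces are applied from left to right.
Their sizes are linear in the total size of the given pairs.

\begin{lemma}\label{lem:and}
Let $u\in E_\ell^m$ be such that $\tup{g_i,u}_\ell$ and $\tup{h_i,u}_\ell$ are similar,
and of size at most $\mu$, for every $i\in[1,D]$.
Then $\tup{p^0,u}_\ell$ and $\tup{p^1,u}_\ell$ are similar, and of size at most $\mu^D$.
They are distinct if and only if $\tup{g_i,u}_\ell\neq\tup{h_i,u}_\ell$ for every $i\in[1,D]$.
\end{lemma}

\begin{proof}
Let $c,c'$ be similar and let $d,d'$ be similar.
Then $c[d,d']$ and $c'[d,d']$ are similar, of size at most $|c|\cdot|d|$.
They are equal if $c=c'$. They are also equal if $d=d'$, because then the leaf labels of $c$ and $c'$ do not matter.
If $c\neq c'$ and $d\neq d'$, consider a leaf at which $c$ and $c'$ differ.
At that node one of the two trees has the subtree $d$ and the other has $d'$, so they are distinct.
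The lemma follows from this and~\eqref{eq:one}, by induction on $D$.
\end{proof}

At the first level an address is singled out by excluding all wrong values of its coordinates.

\begin{lemma}\label{lem:base}
For every $d\geq 2$ there is a selector of level $1$ for $[1,d]^m$, of cost $2^{O(d\log d)}$.
\end{lemma}

\begin{proof}
For $n\in[1,d]$ let $B_n$ be the list of $d$ leaves of which the $n$-th is $\one$ and the others are $\zero$.
These trees are pairwise similar and distinct, of size $2d+1$.
For $i=(i_1,\dots,i_m)$ let $u_i=(B_{i_1},\dots,B_{i_m})$, and let $(p_i^0,p_i^1)$ be the conjunction of
the $m(d-1)$ pairs
\[
(x_{2,\alpha},B_n)\qquad\text{with $\alpha\in[1,m]$ and $n\in[1,d]\setminus\{i_\alpha\}$.}
\]
At $u_j$ such a pair has the values $B_{j_\alpha}$ and $B_n$.
These are distinct for all pairs if and only if $j=i$. Now apply Lemma~\ref{lem:and}.
\end{proof}

To go up one level, addresses and probes exchange roles.
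A list of old probes stores one bit for each old address, and that bit is read by evaluating the list at that address.
These lists are the new addresses.

\begin{lemma}\label{lem:step}
Let $\ell\in[1,k-2]$ and $D,q\geq 1$. From a selector of level $\ell$ for $J=[1,D]\times[1,q]$, of cost $\mu$,
one obtains a selector of level $\ell+1$ for $[1,q]^D$, of cost $\mu^{O(D)}$.
\end{lemma}

\begin{proof}
Let $u_j$, $p_j^0$, and $p_j^1$, for $j\in J$, form the given selector.
For $i=(i_1,\dots,i_D)\in[1,q]^D$ let $J_i=\{(1,i_1),\dots,(D,i_D)\}$, and let
$b_i\colon J\to\{0,1\}$ be the characteristic function of $J_i$. The new address of $i$ is
\[
u'_i=(T_i,\zero,\dots,\zero)\in E_{\ell+1}^m,\qquad\text{where }
T_i=\lst\bigl(p_n^{b_i(n)}\bigm| n\in J\bigr).
\]
For $j\in J$ we define the following two trees in $E_{\ell+2}$:
\[
g_j=S_{\ell+1}(x_{\ell+2,1},\zero,u_j),\qquad
h_j=\lst\bigl(\tup{p_n^0,u_j}_\ell\bigm| n\in J\bigr).
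\]
Here $u_j$ stands for the sequence of its $m$ components.
The tree $h_j$ is plain, so its value at every address is $h_j$.
By~\eqref{eq:level} and~\eqref{eq:list},
\[
\tup{g_j,u'_i}_{\ell+1}=\val(S_{\ell+1}(T_i,\zero,u_j))
=\lst\bigl(\tup{p_n^{b_i(n)},u_j}_\ell\bigm| n\in J\bigr).
\]
We compare this list with $h_j$, using the defining property of the given selector.
Corresponding entries are similar. For $n\neq j$ they are equal, and
for $n=j$ they are distinct if and only if $b_i(j)=1$.
Thus, the values of $g_j$ and $h_j$ at $u'_i$ are similar, and they are distinct if and only if $j\in J_i$.

Let the two new probes of $i$ be the conjunction of the $D$ pairs $(g_j,h_j)$ with $j\in J_i$.
They do not contain $x_{\ell+2,0}$.
By Lemma~\ref{lem:and} their values at $u'_{i'}$ are similar, and they are distinct
if and only if $J_i\subseteq J_{i'}$, which means that $i=i'$.

Since $J$ has at most $\mu$ elements, the trees $T_i$, $g_j$, $h_j$, and $\tup{g_j,u'_i}_{\ell+1}$ have size $O(\mu^2)$.
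So the new probes have size $O(D\mu^2)$, and their values have size $\mu^{O(D)}$ by Lemma~\ref{lem:and}.
Finally, $q^D\leq\mu^D$.
\end{proof}

We define $\lambda_1(N)=N^{1/m}$, and $\lambda_\ell(N)=(\log^{(\ell-1)}N)^{2/m}$ for $\ell\geq 2$.

\begin{theorem}\label{thm:selector}
Let $\ell\in[1,k-2]$. Given $N\geq 2$, one can compute in time $N^{O(\lambda_\ell(N))}$
a selector of level $\ell$ for $[1,N]$, together with all values $\tup{p_i^b,u_j}_\ell$.
\end{theorem}

\begin{proof}
The proofs of Lemmas~\ref{lem:and} to~\ref{lem:step} give explicit formulas for all addresses, probes, and values.
They can be written out in time polynomial in the stated bounds on the cost.
So it suffices to estimate those bounds, by induction on $\ell$.
For $\ell=1$ we apply Lemma~\ref{lem:base} with $d=\lceil N^{1/m}\rceil$;
then $d\log d=O(\lambda_1(N)\log N)$.

For the step from $\ell$ to $\ell+1$, let $q=\lceil\log N\rceil+1$ and $D=\lceil\log N/\log q\rceil$.
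Then $q^D\geq N$, $2\leq Dq\leq q^2$, and $D\log q=O(\log N)$.
By induction there is a selector of level $\ell$ for $[1,D]\times[1,q]$ of cost at most $\mu$, where
$\log\mu=O(\lambda_\ell(q^2)\log q)$.
Lemma~\ref{lem:step} turns it into a selector of level $\ell+1$ for at least $N$ indices.
The logarithm of its cost is
\[
O(D\log\mu)=O(\lambda_\ell(q^2)\log N).
\]
It remains to observe that $\lambda_\ell(q^2)=O(\lambda_{\ell+1}(N))$.
For $\ell=1$ this holds because $\lambda_1(q^2)=q^{2/m}$, and
for $\ell\geq 2$ because $\log^{(\ell-1)}(q^2)=O(\log^{(\ell)}N)$.
\end{proof}

\section{Three or More Deterministic Transducers}\label{sec:three}

In this section we prove our lower bound. As usual, 3SAT is the satisfiability problem for
conjunctions of clauses with three literals each.

\begin{theorem}\label{thm:lower}
Let $k\geq 3$, $\varepsilon>0$, and $m\geq 2/\varepsilon$.
Then \textup{3SAT} reduces to the membership problem of $\tau_{k,m}\in\TT\circ\dTT^k$
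in time $N^{O((\log^{(k-3)}N)^\varepsilon)}$, where $N$ is the size of the formula.
\end{theorem}

\begin{proof}
Let $\varphi$ be a formula of size $N\geq 2$. We may assume that its variables are in $[1,N]$.
A literal is a pair $(v,b)\in[1,N]\times\{0,1\}$, and it is true under $z\in\{0,1\}^N$ if $z_v=b$.
Let $\ell=k-2$, and compute a selector of level $\ell$ for $[1,N]$ by Theorem~\ref{thm:selector}.

For a clause $C$ with literals $(v_1,b_1),(v_2,b_2),(v_3,b_3)$ let
\[
P_C=\lst(p_{v_1}^{b_1},p_{v_2}^{b_2},p_{v_3}^{b_3}).
\]
For $\gamma\in[1,3]$ let $P_{C,\gamma}$ be obtained from $P_C$ by replacing its $\gamma$-th entry by
$x_{k-1,0}\{p_{v_\gamma}^0,p_{v_\gamma}^1\}$.
With $C$ ranging over the clauses of $\varphi$ and $w$ over $[1,N]$, we define
\begin{align*}
P&=\lst\bigl({+}(P_{C,1},{+}(P_{C,2},P_{C,3}))\bigm| C\bigr),\\
A_w&=S_{k-1}(x_{k,0},{+}(\zero,\one),u_w),\\
t_\varphi&=S_k(\lst(A_1,\dots,A_N),P,\zero,\dots,\zero),\\
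s_\varphi&=\lst\bigl(\,\lst(\tup{P_C,u_w}_\ell\mid C)\bigm| w\bigr).
\end{align*}
By~\eqref{eq:list}, $\tup{P_C,u_w}_\ell$ is a list of three values of the selector.
So $t_\varphi$ and $s_\varphi$ can be computed in time $N^{O(\lambda_{k-2}(N))}$,
and $\lambda_{k-2}(N)\leq(\log^{(k-3)}N)^\varepsilon$.
We claim that $(t_\varphi,s_\varphi)\in\tau_{k,m}$ if and only if $\varphi$ is satisfiable.

A tree $t'\in\chi(t_\varphi)$ is determined by a bit $z_w$ for every $w$, chosen in $A_w$,
and a number $\gamma(C)\in[1,3]$ for every clause $C$, chosen in $P$.
These choices turn $P$ into $P'=\lst(P_{C,\gamma(C)}\mid C)\in E_{k-1}$.
By~\eqref{eq:level} for the levels $k$ and $k-1$, and by~\eqref{eq:list},
\[
\val(t')=\lst\bigl(\val(S_{k-1}(P',z_w,u_w))\bigm| w\bigr)
=\lst\bigl(\,\lst(R_{C,w}\mid C)\bigm| w\bigr),
\]
where $R_{C,w}=\tup{P_{C,\gamma(C)}[x_{k-1,0}\leftarrow z_w],u_w}_\ell$.
Hence $\val(t')=s_\varphi$ if and only if $R_{C,w}=\tup{P_C,u_w}_\ell$ for all $C$ and $w$.

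Fix $C$, and let $(v,b)$ be its literal number $\gamma(C)$.
Since the probes do not contain $x_{k-1,0}$, the lists $R_{C,w}$ and $\tup{P_C,u_w}_\ell$ can differ
in entry $\gamma(C)$ only. By~\eqref{eq:one}, that entry is $\tup{p_v^{z_w},u_w}_\ell$ in the first list,
and it is $\tup{p_v^{b},u_w}_\ell$ in the second.
For $w\neq v$ these two trees are equal, whatever $z_w$ is.
For $w=v$ they are equal if and only if $z_v=b$.
Thus $\val(t')=s_\varphi$ if and only if the chosen literal of every clause is true under $z$.
This proves the claim.
\end{proof}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[$(1)$] Unless $\NP\subseteq\SUBEXP$, we have $\TT\circ\dTT^k\subseteq\PTIME$ if and only if $k\leq 2$.
\item[$(2)$] There is a translation in $\TT\circ\dTT^4$ whose membership problem is $\NP$-complete
under quasi-polynomial time reductions.
\item[$(3)$] Unless $\NP\subseteq\SUBEXP$, for every $k\geq 5$ there is a translation in $\TT\circ\dTT^k$
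whose membership problem cannot be decided in time $2^{O(n^{1/\log^{(k-3)}n})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The classes increase with $k$, and the case $k\leq 2$ is Theorem~\ref{thm:upper}.
If $\TT\circ\dTT^3\subseteq\PTIME$, then by Theorem~\ref{thm:lower}, 3SAT can be decided in time
$2^{O(N^\varepsilon\log N)}$ for every $\varepsilon>0$.
Since $\SUBEXP$ is closed under polynomial time reductions, it then includes $\NP$.

(2) For $k=4$ the reduction takes quasi-polynomial time, and $\TT^5\subseteq\NP$.

(3) Take $\varepsilon=1/2$ and write $\lambda=\log^{(k-3)}N$.
The reduction takes quasi-polynomial time, and its result has a size $n$ with $N\leq n\leq N^{O(\sqrt\lambda)}$.
So $n^{1/\log^{(k-3)}n}\leq N^{O(1/\sqrt\lambda)}=N^{o(1)}$, and the assumed algorithm would decide 3SAT
in time $2^{N^{o(1)}}$.
\end{proof}

The method of Section~\ref{sec:two} fails for three transducers without any complexity-theoretic assumption:
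for $k=3$ and $m=2$ the next lower bound is already superpolynomial in $|s|$.

\begin{proposition}\label{pro:states}
For every $N\geq 2$ there is a tree $s$ of size $N^{O(\lambda_{k-2}(N))}$ such that
every nondeterministic automaton for $\val^{-1}(s)$ has at least $2^N$ states.
\end{proposition}

\begin{proof}
We use the selector from the proof of Theorem~\ref{thm:lower}, with $v$ and $w$ ranging over $[1,N]$.
Let $s=\lst(\lst(\tup{p_v^0,u_w}_\ell\mid v)\mid w)$, and for $z\in\{0,1\}^N$ let
\[
A^z=\lst\bigl(S_{k-1}(x_{k,0},z_w,u_w)\bigm| w\bigr),\qquad
P^z=\lst\bigl(x_{k-1,0}\{p_v^{z_v},p_v^{1-z_v}\}\bigm| v\bigr).
\]
As in that proof, the entry for $(w,v)$ in $\val(S_k(A^z,P^{z'},\zero,\dots,\zero))$ is $\tup{p_v^b,u_w}_\ell$,
where $b=0$ if and only if $z_w=z'_v$. So this value equals $s$ if and only if $z=z'$.
Choose an accepting run on each tree $S_k(A^z,P^z,\zero,\dots,\zero)$.
If two of these runs had the same state at the first child of the root, then the automaton would
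also accept a tree with $z\neq z'$.
\end{proof}

The reduction of Theorem~\ref{thm:lower} is superpolynomial only because $s_\varphi$ contains many equal subtrees.
If they are shared, the boundary between two and three transducers separates $\PTIME$ from ordinary $\NP$-hardness.

\begin{theorem}\label{thm:dag}
Consider the membership problem in which $t$ is given as a tree and $s$ as a dag.
It is in $\PTIME$ for every translation in $\TT\circ\dTT^2$, and it is $\NP$-hard under
polynomial time reductions for $\tau_{3,1}\in\TT\circ\dTT^3$.
\end{theorem}

\begin{proof}
The number of elements of $\sub(s)$ is at most the size of the dag.
The procedure $\fit_X$ of Lemma~\ref{lem:table} has a bounded number of arguments in $\sub(s)$.
By storing the results of its calls, it returns a dag in polynomial time,
and $\cut(c_B[a])$ can be evaluated bottom-up on that dag, by~\eqref{eq:cut}.
So the automaton $A'$ in the proof of Theorem~\ref{thm:upper} can be constructed in polynomial time.
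The rest of that proof is an alternating log-space computation on $t$ and $A'$.

For $k=3$ and $m=1$ the reduction uses the selector of Lemma~\ref{lem:base} with $d=N$.
Its probes have size $O(N^2)$, and so $t_\varphi$ has polynomial size.
A value of a probe has the form $c_1[c_2,c'_2]\cdots[c_D,c'_D]$, with $D<N$ and with plain trees $c_i,c'_i$ of size $2N+1$.
Let $V_D=c_D$, $V'_D=c'_D$, $V_i=c_i[V_{i+1},V'_{i+1}]$, and $V'_i=c'_i[V_{i+1},V'_{i+1}]$.
By associativity of substitution the value is $V_1$, and these equations define a dag of size $O(N^2)$ for it.
Hence a dag for $s_\varphi$ can be computed in polynomial time.
\end{proof}

\section{Output Languages}\label{sec:out}

For a class $\mathcal T$ of translations, $\mathcal T(\REGT)$ is the class of all $\tau(L)$
with $\tau\in\mathcal T$ and $L\in\REGT$.
In this section we transfer both bounds to these languages. No nondeterministic transducer is needed any more,
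because the choices can be recorded in the unknown input tree.

\begin{corollary}\label{cor:outupper}
$\dMT(\REGT)\subseteq\dTT^2(\REGT)\subseteq\LOGCFL$.
\end{corollary}

\begin{proof}
The first inclusion follows from Proposition~\ref{pro:known}(4).
For the second we argue as in~\cite[Corollary~64]{EIM}.
Let $L\in\REGT$ and $\tau\in\dTT^2$. A \ttt\ can simulate a regular tree grammar for $L$ while staying on
a one-node input tree $e$. So $\{(e,s)\mid s\in\tau(L)\}$ is in $\TT\circ\dTT^2$,
and Theorem~\ref{thm:upper} applies.
\end{proof}

For the \textsc{io}-hierarchy we use its characterization by $\YIELD$ mappings.
Let $\phi$ assign a context to every input symbol of rank~$0$. The mapping $\YIELD_\phi$ extends $\phi$ to all trees by
\[
\YIELD_\phi(\sigma(e_0,e_1,\dots,e_n))=\YIELD_\phi(e_0)[\YIELD_\phi(e_1),\dots,\YIELD_\phi(e_n)],
\]
where variables other than $y_1,\dots,y_n$ are left unchanged.
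The class $\IO(j)$ consists of the yields of the tree languages in $\YIELD^j(\REGT)$;
see~\cite{ES,EM02} and~\cite[Section~10]{EIM}.

\begin{lemma}\label{lem:io}
If $L$ is the image of a regular tree language under a composition of $j\geq 1$ substitution mappings,
then $L$, viewed as a string language, is in $\IO(j)$.
\end{lemma}

\begin{proof}
Let $Y$ be the substitution mapping for $S$, with variables $x_1,\dots,x_n$.
Let $g$ be the linear tree homomorphism that changes $\sigma(e_1,\dots,e_i)$ into $c_i(\sigma',e_1,\dots,e_i)$
for every $\sigma\neq S$ of rank $i\geq 1$, where $c_i$ and $\sigma'$ are new symbols of rank $i+1$ and~$0$.
Let $\phi(\sigma')=\sigma(y_1,\dots,y_i)$, let $\phi$ map $x_1,\dots,x_n$ to $y_1,\dots,y_n$,
and let it fix the other symbols of rank~$0$.
Then $Y=g\circ\YIELD_\phi$, up to the names of the variables that remain in the output.
Those names can be restored by the next $\YIELD$ mapping, or by a final renaming of letters.

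A tree homomorphism that fixes the variables commutes with substitution.
So, when it follows $\YIELD_\phi$, it can be absorbed by applying it to the contexts of $\phi$.
This removes all homomorphisms $g$ except the first, which is linear and hence preserves regularity.
In the same way we absorb one last homomorphism, which changes every $\sigma(e_1,\dots,e_i)$ with $i\geq 1$
into $c_i(\sigma,e_1,\dots,e_i)$. The yield of the resulting tree is the prefix notation of the original one.
\end{proof}

\begin{theorem}\label{thm:out}
Let $k\geq 3$ and $\varepsilon>0$. Each of the classes
\[
\dTT^k(\REGT),\qquad \dMT^{k-1}(\REGT),\qquad \IO(k+3)
\]
contains a language to which \textup{3SAT} reduces in time $N^{O((\log^{(k-3)}N)^\varepsilon)}$.
\end{theorem}

\begin{proof}
Let $\tau=\tau_{k,m}$ be as in Theorem~\ref{thm:lower}. For the first and the third class we take $L_\tau$.
Let $\Gamma=\Omega\cup\{+_1,+_2\}$, where $+_i$ has rank~$2$ and records that child $i$ is chosen.
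Let $h_1$ be the homomorphism that drops the subscripts of $+_1$ and $+_2$ and puts a bar on every symbol.
Let $h_2$ be the homomorphism with $h_2(+_i(e_1,e_2))=h_2(e_i)$ that keeps the symbols of $\Omega$.
We let the mappings $Y_\ell$ treat $\#$ and the barred symbols as ordinary symbols. Then
\[
L_\tau=\val(K),\qquad\text{where } K=\{\#(h_1(e),h_2(e))\mid e\in T_\Gamma\}.
\]
The mapping $e\mapsto\#(h_1(e),h_2(e))$ is realized by a single-use top-down \dttt.
By Proposition~\ref{pro:known}(3) it can be absorbed by $Y_k$, and so $L_\tau\in\dTT^k(\REGT)$.

To prove that $L_\tau\in\IO(k+3)$ it suffices, by Lemma~\ref{lem:io}, to obtain $K$ from a regular tree language
by three substitution mappings. We introduce three new substitution symbols:
$S'$ with variables $\xi_1,\dots,\xi_{m+2}$, $S''$ with one variable $\eta_\sigma$ for each $\sigma\in\Gamma$,
and $S'''$ with one variable $\theta$. We encode $e\in T_\Gamma$ as $e^\circ$, where
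\[
\sigma(e_1,\dots,e_n)^\circ=S'(\eta_\sigma,e_1^\circ,\dots,e_n^\circ,\zero,\dots,\zero).
\]
For $i\in\{1,2\}$ let $H_i$ be the sequence of the trees $h_i(\sigma(\xi_1,\dots,\xi_n))$ for $\sigma\in\Gamma$,
where $n$ is the rank of $\sigma$ and $h_i$ fixes the $\xi_j$. The trees
\[
S'''\bigl(\#(S''(\theta,H_1),S''(\theta,H_2)),\,e^\circ\bigr)\qquad\text{with } e\in T_\Gamma
\]
form a regular tree language. Eliminating $S'''$ makes two copies of $e^\circ$.
Eliminating $S''$ puts the trees of $H_i$ in place of the $\eta_\sigma$ in the $i$-th copy.
Eliminating $S'$ then gives $\#(h_1(e),h_2(e))$.

For the second class we change the layout of $t_\varphi$ into
\[
\mathrm{cons}(A_1,\mathrm{cons}(A_2,\dots\mathrm{cons}(A_N,\mathrm{end}(P))\cdots)),
\]
with two new symbols. On this layout, after the choices are made, a top-down \dttt\ can do the work of $Y_k$.
It changes $\mathrm{cons}$ into $f$ and $\mathrm{end}(P')$ into $\zero$.
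At the $\mathrm{cons}$-node above $A_w$ it also outputs the root $S_{k-1}$ of $A_w$.
For the first child of that output node it walks down to $\mathrm{end}$ and copies $P'$,
and for the other children it copies the corresponding subtrees of $A_w$.
Let $\tau'$ be $\tau$ with this transducer in place of $Y_k$, and with $\chi$ copying the two new symbols.
The reduction of Theorem~\ref{thm:lower}, with the new layout, is a reduction to $L_{\tau'}$.
As in the first paragraph, $L_{\tau'}$ is in
$(\dTT_\downarrow\circ\dTT_\downarrow\circ\dTT^{k-1})(\REGT)$,
which is included in $\dMT^{k-1}(\REGT)$ by Proposition~\ref{pro:known}(3) and~(4).
\end{proof}

The languages in this proof are membership problems of compositions of \ttt's, and hence in $\NP$.
Thus, Corollary~\ref{cor:outupper} and the proof of Corollary~\ref{cor:main} give the following.

\begin{corollary}
Unless $\NP\subseteq\SUBEXP$,
\begin{enumerate}
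\item[$(1)$] $\dTT^k(\REGT)\subseteq\PTIME$ if and only if $k\leq 2$,
\item[$(2)$] $\dMT^k(\REGT)\subseteq\PTIME$ if and only if $k=1$, and
\item[$(3)$] $\IO(6)\not\subseteq\PTIME$.
\end{enumerate}
Without any assumption, each of $\dTT^4(\REGT)$, $\dMT^3(\REGT)$, and $\IO(7)$ contains a language
that is $\NP$-complete under quasi-polynomial time reductions.
\end{corollary}

\section{Conclusion}

We have shown that two deterministic \ttt's can be inverted efficiently, even after a nondeterministic one,
and that three cannot, unless $\NP\subseteq\SUBEXP$. For deterministic macro tree transducers
the boundary lies between one and two.

It remains open whether $\TT\circ\dTT^k$ contains, for some $k$, a translation that is $\NP$-complete
under polynomial time reductions when the output is given as a tree.
By the proof of Theorem~\ref{thm:lower}, it would suffice to compute selectors of some fixed level in polynomial time.
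If such selectors do not exist, one may hope for an algorithm with running time $2^{n^{o(1)}}$,
and then neither alternative in the question of~\cite{EIM} would hold for $k\geq 3$, unless $\NP\subseteq\SUBEXP$.

Our upper bound concerns trees and not their yields.
Lemma~\ref{lem:dim} uses the unique decomposition of a tree into its root and direct subtrees,
which has no counterpart for the concatenation of strings.
Thus we do not know whether the string languages in $\IO(2)$ are in $\PTIME$.
Since $\IO(1)\subseteq\LOGCFL$~\cite{Asv}, under the same assumption the first level of the
\textsc{io}-hierarchy that is not included in $\PTIME$ lies between $2$ and $6$.

\end{document}
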